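\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\Lip}{{\rm Lip}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Ic}{{\mathcal I}}

\begin{document}

\title[A short proof of uniqueness of preduals]
      {A short proof that Lipschitz spaces have unique preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weaver proved that $\Lip(X)$ has a strongly unique predual for every metric space $X$. We prove this in a few lines, using one test function for each point of $X$ and no theorem other than Hahn--Banach. In a separate section we give a short proof of the corresponding theorem of Aliaga, C\'uth, and Vico for $\Lip_0(X)$.
\end{abstract}

\maketitle

\section{Lipschitz spaces}

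For a real-valued function $f$ on a metric space $(X,\rho)$, let $L(f)$ be the supremum of the {\it slopes} $|f(p)-f(q)|/\rho(p,q)$ over all $p \neq q$. The bounded functions with $L(f)<\infty$ form a Banach space $\Lip(X)$ under the norm
$$\|f\|_L = \max(L(f),\|f\|_\infty).$$
When $X$ has a base point $e$, the functions with $L(f)<\infty$ and $f(e)=0$ form a Banach space $\Lip_0(X)$ under the norm $L(\cdot)$.

Write $[Z]_1$ for the closed unit ball of a Banach space $Z$. By a {\it predual} of $Z$ we mean a closed subspace $V \subseteq Z^*$ for which the natural map $Z \to V^*$ is a surjective isometry. No generality is lost here: if $T: Z \to W^*$ is any surjective linear isometry, then $T^*$ carries the Banach space $W \subseteq W^{**}$ isometrically onto such a subspace. A predual $V$ is {\it strongly unique} if $Z^*$ contains no other. In that case every $W$ as above is isometric to $V$, and every $T$ is a weak* homeomorphism.

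The standard predual of a Lipschitz space goes back to Arens and Eells \cite{AE}. We recall why it is a predual.

\begin{prop}\label{standard}
Let $Z$ be $\Lip(X)$ or $\Lip_0(X)$, and let $E \subseteq Z^*$ be the closed span of the evaluations $\delta_p: f \mapsto f(p)$. Then $E$ is a predual of $Z$, and it is the only one which contains every $\delta_p$.
\end{prop}

\begin{proof}
The natural map $Z \to E^*$ is injective and nonexpansive. Given $\phi \in E^*$, put $f(p)=\phi(\delta_p)$. We have $\|\delta_p-\delta_q\| \leq \rho(p,q)$, together with $\|\delta_p\| \leq 1$ in the first case and $\delta_e=0$ in the second. So $f$ is an element of $Z$ of norm at most $\|\phi\|$, and it is mapped to $\phi$. Thus $E$ is a predual.

If a predual $V$ contains $E$, then an element of $V^*$ which annihilates $E$ is a function which vanishes at every point. Hence $V=E$ by the Hahn--Banach theorem.
\end{proof}

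For $Z=\Lip_0(X)$, the space $E$ is the Arens--Eells (or Lipschitz-free) space $\mbox{\AE}(X)$. For $Z=\Lip(X)$ it is $\mbox{\AE}(Y)$, where $Y$ is obtained from $X$ by truncating the metric at $2$ and adding a base point at distance $1$ from all other points. Indeed, extension by zero identifies $\Lip(X)$ with $\Lip_0(Y)$.

Weaver \cite[Theorem 2.4]{W} showed that the predual of $\Lip(X)$ is strongly unique. His proof, modelled on Sakai's for von Neumann algebras \cite{S}, shows that the positive elements of an arbitrary predual span a dense subspace, that they are normal, and that positive normal functionals belong to $E$. It uses the order structure of $\Lip(X)$, weak* compactness, and two applications of the Krein--Smulian theorem. More recently Aliaga and Vico \cite{AV} proved strong uniqueness for $\Lip_0(X)$ when $X$ is a finite-dimensional convex set, and Aliaga, C\'uth, and Vico \cite{ACV} proved it for all $X$. Their theorem contains Weaver's, but its proof is much longer.

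In Section 2 I prove Weaver's theorem by a direct norm estimate. The principle behind it is known: strongly exposed points of the unit ball of one predual belong to every predual (see \cite[Section 2]{ACV}, and \cite{G} for earlier criteria of this kind). Weaver's theorem could also be deduced from that principle and the description of the strongly exposed points of $[\mbox{\AE}(Y)]_1$ due to Garc\'{\i}a-Lirola, Proch\'azka, and Rueda Zoca \cite[Theorem 5.4]{GPR}. The estimate makes both results unnecessary. Section 3, which is not needed for Weaver's theorem, treats $\Lip_0(X)$.

\section{$\Lip$ spaces}

Consider a cone of height $1$ and slope $\frac12$ with its peak at $p$. Adding a small function which vanishes at $p$ does not increase its norm. A functional which almost norms the cone must therefore almost annihilate all such functions, and so it must be close to $\delta_p$. (Testing $g$ by the inequalities $\|u \pm g\| \leq 1$ is a device which also appears, for a different purpose, in \cite[Section 3]{W}.)

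\begin{theo}\label{main}
For every metric space $X$, the closed span of the point evaluations is the strongly unique predual of $\Lip(X)$.
\end{theo}

\begin{proof}
Let $V$ be a predual and let $p \in X$. By Proposition \ref{standard} it is enough to show that $\delta_p \in V$. Define
$$u(x) = \max\left(0,\, 1-\tfrac12\rho(x,p)\right),$$
so that $\|u\|_L=u(p)=1$ and $L(u) \leq \frac12$. If $g(p)=0$ and $\|g\|_L \leq \frac12$, then $L(u \pm g) \leq 1$ and $|g(x)| \leq \min(1,\frac12\rho(x,p)) = 1-u(x)$ for all $x$. Hence $\|u \pm g\|_L \leq 1$.

Given $\epsilon>0$, choose $v \in [V]_1$ with $v(u)>1-\epsilon$. For every $g$ as above we have $v(u) \pm v(g) \leq 1$, and so $|v(g)|<\epsilon$. If $\|f\|_L \leq 1$, this applies to $g=\frac14(f-f(p)u)$ and gives
$$|v(f)-f(p)| \leq 4|v(g)| + |f(p)|\,(1-v(u)) < 5\epsilon.$$
Thus $\|v-\delta_p\| \leq 5\epsilon$. As $V$ is norm closed, $\delta_p \in V$.
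\end{proof}

The same proof works for complex scalars, with unimodular constants in place of the signs $\pm$. It also shows more than was stated. To get $\delta_p \in V$ we used only that $V$ is closed and {\it $1$-norming}, i.e., that $\|f\|_L=\sup_{v \in [V]_1}|v(f)|$ for all $f$. So $E$ is the smallest closed $1$-norming subspace of $\Lip(X)^*$. This stronger statement can fail for $\Lip_0$ spaces.

\begin{exam}
Differentiation identifies $\Lip_0[0,1]$ with $L^\infty[0,1]$, and $\delta_1$ with the integral. The closed span of the characters of $L^\infty[0,1]$ is $1$-norming. Given $n$ characters, divide $[0,1]$ into $2n$ equal intervals. Each character is nonzero on the indicator function of just one interval, so there is an indicator function with integral at least $\frac12$ which is annihilated by all $n$ of them. Hence $\delta_1$ is not in the closed span of the characters.
\end{exam}

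\section{$\Lip_0$ spaces}

The proof in \cite{ACV} first treats length spaces, with the help of metric differentiation and $M$-projections. It then embeds a general metric space in a length space with a compatible predual. We will instead shrink the metric space, first to a compact set and then to a subset of $\Rb$. As in \cite{ACV}, strongly exposed points compensate for missing paths, and the problem is eventually reduced to $L^\infty$.

Completing $X$ does not change $\Lip_0(X)$, so assume that $X$ is complete. Fix a predual $V$ of $\Lip_0(X)$. The term ``weak*'' always refers to $V$; in particular, closed balls in $\Lip_0(X)$ are weak* compact. We apply functionals to an arbitrary Lipschitz function $f$ by applying them to $f-f(e)$. The formula
$$\sigma(p,q) = {\rm dist}(\delta_p-\delta_q, V)$$
defines a pseudometric $\sigma \leq \rho$, and our goal is to show that $\sigma=0$.

We begin with the two-point version of the estimate in Section 2. Its hypothesis is the failure of property (Z) of \cite{IKW}, where a similar test function is used. The lemma also follows from \cite[Theorem 5.4]{GPR} and \cite[Section 2]{ACV}.

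\begin{lemma}\label{cones}
Let $d=\rho(p,q)>0$ and $0 \leq \kappa<1$, and suppose that
\begin{equation}\label{gap}
d \leq \max(\rho(x,p),\rho(x,q)) + \kappa \min(\rho(x,p),\rho(x,q))
\end{equation}
for all $x \in X$. Then $\sigma(p,q)=0$.
\end{lemma}

\begin{proof}
Put $t=(1-\kappa)/4$ and $\theta=1-t$, so that $\theta-t=(1+\kappa)/2$. Let $u=u_p-u_q$, where $u_z(x)=\max(0,\frac d2-\theta\rho(x,z))$. Since $1+\kappa<2\theta$, (\ref{gap}) shows that $u_p$ and $u_q$ are never both positive. In particular $u(p)-u(q)=d$.

Suppose $g(p)=g(q)$ and $L(g) \leq t$. We check that $L(u \pm g) \leq 1$. If one of $u_p,u_q$ vanishes at both $x$ and $y$, then the slope of $u \pm g$ between these points is at most $\theta+t=1$. Otherwise we may assume $u_p(x)>0$ and $u_q(y)>0$, so that $x$ is nearer to $p$ and $y$ is nearer to $q$. Put $a=\rho(x,p)$ and $b=\rho(y,q)$. By (\ref{gap}) and the triangle inequality, $\rho(x,y)$ is at least $d-\kappa a-b$ and at least $d-a-\kappa b$. Averaging gives
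$$\rho(x,y) \geq d-\theta(a+b)+t(a+b) \geq |u(x)-u(y)|+|g(x)-g(y)|,$$
as required. Taking $g=0$ shows that $L(u)=1$.

Now let $m=(\delta_p-\delta_q)/d$ and choose $v \in [V]_1$ with $v(u)>1-\epsilon$. If $L(f) \leq 1$, then $g=\frac t2(f-m(f)u)$ is as above, so $|v(g)|<\epsilon$. Hence $\|v-m\| \leq (1+2/t)\epsilon$. As $\epsilon>0$ is arbitrary, $m \in V$.
\end{proof}

For $r>0$, call a pair $(x,y)$ an {\it $r$-step} if $\rho(x,y) \leq r$ or $\sigma(x,y)=0$. An {\it $r$-chain} is a finite sequence $x_0,\ldots,x_n$ whose consecutive pairs are $r$-steps, and its {\it length} is $\sum \rho(x_{i-1},x_i)$.

The next lemma replaces the theorem of Avil\'es and Mart\'{\i}nez-Cervantes \cite{AM}, used in \cite{ACV}, that complete spaces with property (Z) are length spaces. We need Ekeland's principle \cite{E}: if $\Phi$ is continuous and bounded above on a complete metric space $D$, then for any $z_0 \in D$ and $\epsilon>0$ there is $z \in D$ such that $\Phi(z) \geq \Phi(z_0)$ and $\Phi(z') \leq \Phi(z)+\epsilon\,{\rm dist}(z,z')$ for all $z' \in D$.

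\begin{lemma}\label{steps}
Let $r>0$ and $c \geq 0$.

{\rm (a)} If a Lipschitz function $f$ satisfies $|f(x)-f(y)| \leq c\rho(x,y)$ for every $r$-step $(x,y)$, then $L(f) \leq c$.

{\rm (b)} Any $p,q \in X$ are joined by an $r$-chain of length less than $\rho(p,q)+r$.
\end{lemma}

\begin{proof}
(a) Suppose $L(f)>c$. Let $\ell(s)$ be the supremum of the slopes of $f$ over pairs at distance at most $s$, or $0$ if there are none. Since $\ell(r) \leq c$, there is $s=(3/2)^nr$ with $\ell(s) \leq c<\ell(3s/2)$. Choose $\epsilon>0$ with $c+2\epsilon<\ell(3s/2)$, and apply Ekeland's principle to
$$\Phi(x,y)=f(x)-f(y)-(c+2\epsilon)\rho(x,y)$$
on $D=\{(x,y): \rho(x,y) \leq 3s/2\}$. We get $(p,q) \in D$ such that $\Phi(p,q)>0$ and
$$\Phi(x,y) \leq \Phi(p,q)+\epsilon(\rho(x,p)+\rho(y,q)) \qquad \mbox{for all } (x,y) \in D.$$

We verify (\ref{gap}) with $d=\rho(p,q)$ and $\kappa=(c+\epsilon)/(c+2\epsilon) \geq \frac12$. By symmetry assume $\rho(x,p) \leq \rho(x,q)$. The inequality is trivial if $\rho(x,q) \geq d$, and it follows from $d \leq 3s/2$ if $\rho(x,p) \geq s$. In the remaining case $(x,q) \in D$, and comparing $\Phi(x,q)$ with $\Phi(p,q)$ gives
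$$(c+2\epsilon)(d-\rho(x,q)) \leq f(p)-f(x)+\epsilon\rho(x,p) \leq (c+\epsilon)\rho(x,p),$$
which is (\ref{gap}). By Lemma \ref{cones}, $(p,q)$ is an $r$-step. This contradicts $\Phi(p,q)>0$.

(b) Let $f(x)$ be the smaller of $\rho(p,q)+r$ and the infimum of the lengths of the $r$-chains from $p$ to $x$ (where $\inf\emptyset=\infty$). Then $f$ has slope at most $1$ on $r$-steps. Being bounded, it is therefore Lipschitz, and (a) gives $f(q) \leq \rho(p,q)$.
\end{proof}

Next we record two properties of weak* limits. Here $B(x,r)$ is the closed ball in $X$. Part (b) is Weaver's ball argument \cite[Section 3]{W}, as extended in \cite[Section 3]{ACV}.

\begin{lemma}\label{limits}
Let $(f_\lambda)$ be a bounded net in $\Lip_0(X)$ which converges weak* to $f$.

{\rm (a)} If $f_\lambda \to 0$ pointwise, then $f$ is Lipschitz with respect to $\sigma$.

{\rm (b)} If each $f_\lambda$ is constant on $B(x,2r)$, then $f$ is constant on $B(x,r)$.
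\end{lemma}

\begin{proof}
(a) For every $v \in V$ we have $f(x)-f(y)=\lim\,(\delta_x-\delta_y-v)(f-f_\lambda)$. Hence $|f(x)-f(y)| \leq \sigma(x,y)\sup L(f-f_\lambda)$.

(b) Scale so that $L(f_\lambda) \leq \frac12$, and let $h=\min(\rho(\cdot,x),r)$. On any pair not contained in $B(x,2r)$ the slope of $h$ is at most $\frac12$. So $L(h \pm f_\lambda) \leq 1$, and hence $L(h \pm f) \leq 1$. For $y \in B(x,r)$ we have $h(y)-h(x)=\rho(x,y)$, which forces $f(y)=f(x)$.
\end{proof}

Call $K \subseteq X$ {\it linked} if, for every $\epsilon>0$, any two of its points are joined by a finite sequence in $K$ whose consecutive $\sigma$-distances are less than $\epsilon$. Let $\Ic(K)$ be the space of functions in $\Lip_0(X)$ which vanish on $K$.

\begin{lemma}\label{ideal}
If $K$ is compact and linked and contains $e$, then $\Ic(K)$ is weak* closed.
\end{lemma}

\begin{proof}
By the Krein--Smulian theorem it suffices to show that the weak* limit $f$ of a net $(f_\lambda)$ in $[\Ic(K)]_1$ vanishes on $K$. Passing to a pointwise convergent subnet, subtracting its pointwise limit (which lies in $[\Ic(K)]_1$), and dividing by $2$, we may assume that $f_\lambda \to 0$ pointwise.

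Write $\rho_K={\rm dist}(\cdot,K)$. For $r>0$ let $w_r=\max(0,2r-\rho_K)$. The functions $\max(-w_r,\min(f_\lambda,w_r))$ lie in $[\Lip_0(X)]_1$ and tend to $0$ pointwise. They agree with $f_\lambda$ where $\rho_K \leq r$ and vanish where $\rho_K \geq 2r$. Let $g_r$ be a weak* cluster point of this net. By Lemma \ref{limits}(b), $f-g_r$ is locally constant on $K$, so it takes finitely many values there. By Lemma \ref{limits}(a), both $f$ and $g_r$ are Lipschitz for $\sigma$. Since $K$ is linked and contains $e$, it follows that $g_r=f$ on $K$.

Let $g \in [\Lip_0(X)]_1$ be a pointwise cluster point of $g_r$ as $r \to 0$. Then $g=f$ on $K$, and $g(x)=g(y)$ whenever $\sigma(x,y)=0$. Also $g$ is constant on $B(x,\rho_K(x)/3)$ for each $x \notin K$, because Lemma \ref{limits}(b) shows this for $g_r$ when $r \leq \rho_K(x)/6$. We claim that
\begin{equation}\label{orth}
L(g+k) \leq L(g) \qquad \mbox{whenever } k \in \Ic(K) \mbox{ and } L(k) \leq L(g).
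\end{equation}
For $s>0$ put $k_s=k-\max(-s,\min(k,s))$. Then $L(k_s) \leq L(k)$, and $k_s$ vanishes where $\rho_K \leq s$. So on any $(s/3)$-step, at least one of $g$ and $k_s$ takes the same value at both ends. Lemma \ref{steps}(a) gives $L(g+k_s) \leq L(g)$, and letting $s \to 0$ proves (\ref{orth}).

Apply (\ref{orth}) to $k=t(f_\lambda+g-f)$, where $t=L(g)/3$. In the weak* limit we get $(1+t)L(g) \leq L(g)$. Thus $g=0$, and $f$ vanishes on $K$.
\end{proof}

\begin{theo}[Aliaga, C\'uth, and Vico]
For every pointed metric space $X$, the closed span of the point evaluations is the strongly unique predual of $\Lip_0(X)$.
\end{theo}

\begin{proof}
Fix $q \neq e$. By Proposition \ref{standard} it is enough to show that $\delta_q \in V$. We use the quotient argument of \cite[Section 3]{W}. Suppose $K$ is compact and linked and contains $e$ and $q$. Lipschitz functions on $K$ extend to $X$ with the same Lipschitz number \cite{M}, so $\Lip_0(K)$ is isometrically $\Lip_0(X)/\Ic(K)$. By Lemma \ref{ideal}, $V \cap \Ic(K)^\perp$ is a predual of this quotient. It suffices to show that this predual contains $\delta_q$. So we may replace $X$ by $K$ and $V$ by $V \cap \Ic(K)^\perp$, redefining $\sigma$ accordingly. We do this twice.

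First let $C_0$ be a $1$-chain from $e$ to $q$. Given a $2^{-n}$-chain $C_n$, use Lemma \ref{steps}(b) to replace each of its steps on which $\sigma \neq 0$ by a $2^{-n-1}$-chain of length less than $2^{1-n}$. The result is a $2^{-n-1}$-chain $C_{n+1}$ which contains $C_n$ and lies within distance $2^{1-n}$ of it. Thus $\bigcup C_n$ is totally bounded, and its closure is compact and linked. So we may assume that $X$ is compact.

Next let $C_n'$ be a $(1/n)$-chain from $e$ to $q$ of length less than $\rho(e,q)+1/n$. If $x$ precedes $y$ in $C_n'$, then
$$\rho(e,x)+\rho(x,y) < \rho(e,q)-\rho(y,q)+1/n \leq \rho(e,y)+1/n.$$
As $X$ is compact, a subsequence of $(C_n')$ converges in the Hausdorff metric to a compact set containing $e$ and $q$. This set is linked, since $\sigma \leq \rho$, and the last inequality shows that $\rho(e,\cdot)$ embeds it isometrically in $\Rb$. So we may assume that $X$ is a compact subset of an interval $[0,d]$, with $e=0$ and $q=d$.

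Extend functions affinely across the components of $[0,d] \setminus X$ and differentiate. This identifies $\Lip_0(X)$ with $L^\infty(\mu)$, where $\mu$ is Lebesgue measure restricted to the Borel sets which split no such component. The functional $\delta_q$ becomes the constant function $1 \in L^1(\mu)$. It remains to see that $V=L^1(\mu)$. This is Grothendieck's theorem \cite{Gr}, whose proof we include. If $A_n \downarrow \emptyset$, then any weak* cluster point $g$ of $(1_{A_n})$ satisfies $\|1-1_{A_m} \pm g\|_\infty \leq 1$ for all $m$, so $g=0$. Hence $1_{A_n} \to 0$ weak*, and $A \mapsto v(1_A)$ is countably additive for each $v \in V$. The Radon--Nikodym theorem gives $V \subseteq L^1(\mu)$, and equality holds because $V$ is closed and separates the points of $L^\infty(\mu)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACV} R.\ J.\ Aliaga, M.\ C\'uth, and F.\ Vico, Lipschitz-free spaces are strongly unique preduals, arXiv:2609.24392.

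\bibitem{AV} R.\ J.\ Aliaga and F.\ Vico, The unique predual problem for Lipschitz spaces, revisited, arXiv:2609.00970.

\bibitem{AE} R.\ F.\ Arens and J.\ Eells, Jr., On embedding uniform and topological spaces, {\it Pacific J.\ Math.} {\bf 6} (1956), 397--403.

\bibitem{AM} A.\ Avil\'es and G.\ Mart\'{\i}nez-Cervantes, Complete metric spaces with property (Z) are length spaces, {\it J.\ Math.\ Anal.\ Appl.} {\bf 473} (2019), 334--344.

\bibitem{E} I.\ Ekeland, On the variational principle, {\it J.\ Math.\ Anal.\ Appl.} {\bf 47} (1974), 324--353.

\bibitem{GPR} L.\ Garc\'{\i}a-Lirola, A.\ Proch\'azka, and A.\ Rueda Zoca, A characterisation of the Daugavet property in spaces of Lipschitz functions, {\it J.\ Math.\ Anal.\ Appl.} {\bf 464} (2018), 473--492.

\bibitem{G} G.\ Godefroy, Existence and uniqueness of isometric preduals: a survey, {\it Contemp.\ Math.} {\bf 85} (1989), 131--193.

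\bibitem{Gr} A.\ Grothendieck, Une caract\'erisation vectorielle-m\'etrique des espaces $L^1$, {\it Canad.\ J.\ Math.} {\bf 7} (1955), 552--561.

\bibitem{IKW} Y.\ Ivakhno, V.\ Kadets, and D.\ Werner, The Daugavet property for spaces of Lipschitz functions, {\it Math.\ Scand.} {\bf 101} (2007), 261--279.

\bibitem{M} E.\ J.\ McShane, Extension of range of functions, {\it Bull.\ Amer.\ Math.\ Soc.} {\bf 40} (1934), 837--842.

\bibitem{S} S.\ Sakai, A characterization of $W^*$-algebras, {\it Pacific J.\ Math.} {\bf 6} (1956), 763--773.

\bibitem{W} N.\ Weaver, On the unique predual problem for Lipschitz spaces, {\it Math.\ Proc.\ Cambridge Philos.\ Soc.} {\bf 165} (2018), 467--473; corrected version, arXiv:1611.01812.

\end{thebibliography}

\end{document}
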